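\documentclass{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lm}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\z}{\mathbf{z}}

\title[The fundamental ratio of the $p-$Laplacian]{Failure of the Payne--P\'olya--Weinberger inequality\\ for the $p-$Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{35P30, 35P15, 49R05}
\keywords{Nonlinear eigenvalue problems, $p-$Laplacian, spectral gap, Ashbaugh--Benguria Theorem.}

\begin{document}

\begin{abstract}
By a theorem of Ashbaugh and Benguria, balls maximize the ratio of the first two Dirichlet eigenvalues of the Laplacian. We show that for the $p-$Laplacian this breaks down, in every dimension $N\ge2$, as soon as $p$ exceeds $2$. In the plane it fails for every $2<p<\infty$, even among smooth convex sets arbitrarily close to a disc in the $C^2$ sense. For $N\ge3$ and $2<p<3$, it fails for a ball with finitely many small holes.
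\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{A classic: the fundamental ratio}
Three sharp inequalities govern the first two eigenvalues $\lambda_1<\lambda_2$ of the Dirichlet-Laplacian on a bounded connected open set $\Omega\subseteq\mathbb{R}^N$. For a given volume, the Faber--Krahn inequality bounds $\lambda_1$ from below by its value on a ball, and the Hong--Krahn--Szego inequality bounds $\lambda_2$ from below by its value on two equal balls. The third one limits the width of the first spectral gap. It reads
\begin{equation}\label{PPW}
\frac{\lambda_2(\Omega)}{\lambda_1(\Omega)}\le\frac{\lambda_2(B)}{\lambda_1(B)},
\end{equation}
where $B$ is the unit ball. It was conjectured by Payne, P\'olya and Weinberger \cite{PPW} and proved by Ashbaugh and Benguria \cite{AB}.

\subsection{Goal of the paper}
For $1<p<\infty$, the eigenvalues of the Dirichlet $p-$Laplacian are the numbers $\lambda$ for which
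\[
-\Delta_pu=\lambda\,|u|^{p-2}\,u,\qquad\text{in}\ \Omega,
\]
has a weak solution $u\in W^{1,p}_0(\Omega)\setminus\{0\}$. There is a smallest eigenvalue, and it is isolated. From now on we denote it by $\lambda_1(\Omega)$, and we denote the next one by $\lambda_2(\Omega)$.

Higher up, the spectrum can depart from the linear picture, see \cite{Bob}. Its lowest part, however, has proved very robust. Brasco, Briani and Franzina \cite{BBF} have defined an essential spectrum on general open sets and extended Persson's Theorem to it, and Brasco, Briani and Prinari \cite{BBP} have shown that minmax levels beneath Persson's threshold are eigenvalues. The Faber--Krahn and Hong--Krahn--Szego inequalities hold for every $p$, see \cite{BF}. This leads to the following question:
\begin{itemize}
\item does the third inequality \eqref{PPW} hold for $p\ne2$, as well?
\end{itemize}
The closest result we know is by Fleckinger, Harrell and de Th\'elin \cite{FHT}, who bound $\lambda_2/\lambda_1$ in terms of $N$ and $p$ only. The limit $p\to\infty$ speaks in favour of the ball. Indeed, by \cite{JL} the quantity $(\lambda_2/\lambda_1)^{1/p}$ converges to $r_1/r_2$, where $r_j$ is the largest radius of $j$ disjoint equal balls contained in $\Omega$. We have $r_1/r_2\le2$, with equality for $B$. To our knowledge, the question has not been settled for any $p\neq2$ when $N\ge2$.

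\subsection{Main results}
The ball is optimal at both ends of the range $2\le p\le\infty$. In the plane, it is optimal nowhere in between.

\begin{main}
\leavevmode
\begin{enumerate}
\item Let $N=2$ and $2<p<\infty$. There are smooth convex open sets $\Omega_k$, converging to the disc $B$ in the $C^2$ sense, such that
\[
\lambda_1(\Omega_k)\le\lambda_1(B)\qquad\text{and}\qquad\lambda_2(\Omega_k)>\lambda_2(B).
\]
\item Let $N\ge3$ and $2<p<3$. There is a set $\Omega$, obtained by removing from $B$ finitely many disjoint closed balls contained in it, such that
\[
\frac{\lambda_2(\Omega)}{\lambda_1(\Omega)}>\frac{\lambda_2(B)}{\lambda_1(B)}.
\]
\end{enumerate}
In particular, inequality \eqref{PPW} is false in both cases.
\end{main}

\begin{oss}[What is left open]
We do not decide the validity of \eqref{PPW} for $1<p<2$, nor for $N\ge3$ and $p\ge3$. We do not identify the supremum of the ratio, either.
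\end{oss}

\begin{oss}[Essential spectrum]
The result carries over to the first gap of the essential spectrum of \cite{BBF}. Let $\Omega^\sharp$ be an infinite row of well-separated translates of a bounded open set $\Omega$. Then $\mathfrak{S}_{{\rm ess},p}(\Omega^\sharp)$ is the set of eigenvalues of $\Omega$. Indeed, the translates of an eigenfunction form a singular Palais--Smale sequence. Conversely, the $p'-$th power of the $W^{-1,p'}$ norm is additive over the translates. Thus a Palais--Smale sequence on $\Omega^\sharp$ yields one on $\Omega$ at the same level, by restriction to suitable translates and normalization. This level is an eigenvalue by \cite[Section 2]{BBF}. Hence the relative width of the first gap can exceed the one of a row of balls.
\end{oss}

\subsection{Some comments on the proof}
We first give the heuristics. Near $\partial B$ an eigenfunction looks like $b\,d$, where $d=1-|x|$ and $b$ is its inner normal derivative. By the Rellich--Pohozaev identity, a perturbation which only sees $\int_{\partial B}|b|^p$ multiplies $\lambda_1$ and $\lambda_2$ by the same factor. In a boundary layer of width $\ell$, two smaller quantities tell the eigenvalues apart. One is the mass of the layer, of order $\ell^{p+1}$. The other is the tangential energy, of order
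\[
\ell^3\int_{\partial B}|b|^{p-2}\,|\nabla b|^2.
\]
The latter vanishes for the first eigenfunction, but not for a second one. The two orders coincide for $p=2$, while for $p>2$ the tangential energy dominates. So we look for a boundary layer which makes tangential variations more expensive.

In the plane we put $k$ tiny ripples on the circle. We describe the rippled disc through a $p-$harmonic potential and its stream function (see \cite{AL} for this pair). In these coordinates the energy of a radial function is \emph{exactly} the same as in the disc, so that the larger terms cancel from the start. We then bound $\lambda_2$ from below by duality. The delicate points are the zeros of $b$, where the equation degenerates. They are harmless because planar $p-$harmonic functions are of class $C^{1,\alpha}$ with $\alpha>2/p$, by a theorem of Iwaniec and Manfredi \cite{IM}.

In higher dimensions this regularity is not available. There we use a layer of small holes, acting as a potential as in Cioranescu--Murat \cite{CM}, and we replace pointwise estimates by a Pohozaev--type identity.

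No explicit knowledge of the second eigenfunctions of the ball is required. We only use that their nodal set reaches the boundary, as proved by Bobkov and Kolonitskii \cite{BK}.

\subsection{Plan of the paper}
Section \ref{sec:2} collects known facts. The rippled discs are built in Section \ref{sec:3}, and Section \ref{sec:4} contains the boundary estimates. The two parts of the Main Theorem are proved in Sections \ref{sec:5} and \ref{sec:6}. Appendix \ref{sec:A} deals with perforated balls.

\section{Preliminaries}\label{sec:2}
Throughout, $2<p<\infty$ and $p'=p/(p-1)<2$. We write $\varphi^\pm=\max\{\pm\varphi,0\}$ and
\[
\mathcal{R}(\varphi)=\frac{\int|\nabla\varphi|^p\,dx}{\int|\varphi|^p\,dx}.
\]
For $w\in C^1(\overline B)$ vanishing on $\partial B$, we set $b_w=-\partial_rw|_{\partial B}$. We will use the following published results.

\begin{enumerate}
\item[(F1)] (\cite{CDG,DR}, see also \cite{BF}.) On a bounded connected open set, second eigenfunctions change sign and
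\[
\lambda_2(\Omega)=\inf\Big\{\max_{\mathbb{S}^1}\mathcal{R}\circ h\,:\,h:\mathbb{S}^1\to W^{1,p}_0(\Omega)\setminus\{0\}\ \text{continuous and odd}\Big\}.
\]
\item[(F2)] Eigenfunctions satisfy $\|u\|_{L^\infty}\le C(N,p,\lambda)\,\|u\|_{L^p}$, see \cite{Lin}. By \cite{Lie}, there is $\gamma=\gamma(N,p)\in(0,1)$ with the following property. A bounded solution of $-\Delta_pw=f\in L^\infty$, vanishing on a $C^2$ portion of the boundary, is locally $C^{1,\gamma}$ up to that portion. The bound depends only on $\|w\|_{L^\infty}$, $\|f\|_{L^\infty}$ and the $C^2$ character of the boundary. We decrease $\gamma$ so that $\gamma\le p-2$. If moreover the boundary is smooth, $f\in C^{1,\gamma}$ and $|\nabla w|$ is bounded from below, Schauder theory \cite{GT} gives a local $C^{3,\gamma}$ bound.
\item[(F3)] (\cite{DMS}.) An eigenfunction $u$ of $B$ with eigenvalue $\lambda$ satisfies, for every $X\in C^1(\overline B;\mathbb{R}^N)$,
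\[
\int_B\Big[p\,|\nabla u|^{p-2}\langle DX\,\nabla u,\nabla u\rangle-(|\nabla u|^p-\lambda|u|^p)\operatorname{div}X\Big]dx=(p-1)\int_{\partial B}|b_u|^p\,\langle X,x\rangle .
\]
\item[(F4)] (\cite[Theorem 1.1]{BK}.) If $u$ is a second eigenfunction of $B$, the set $\{x\in B:u(x)=0\}$ has zero distance from $\partial B$.
\item[(F5)] In the plane, a non-constant $p-$harmonic function on a connected open set has isolated critical points \cite{Man}. By \cite{IM}, it is locally $C^{1,\alpha}$, with
\[
\alpha=\frac{1+m+\sqrt{1+14\,m+m^2}}{6},\qquad m=\frac1{p-1}.
\]
\end{enumerate}
We point out that
\begin{equation}\label{alpha}
2<p\,\alpha<p .
\end{equation}
Indeed, $m<1$ gives $\alpha<1$. Moreover, with $t=12\,m/(1+m)^2\in(0,3)$, the first inequality reads $1+\sqrt{1+t}>t$.

The choice $X(x)=x$ in (F3) gives the Rellich--Pohozaev identity
\begin{equation}\label{rellich}
\int_{\partial B}|b_u|^p=p'\,\lambda\int_B|u|^p\,dx.
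\end{equation}
By \eqref{rellich} and (F4), we get
\begin{equation}\label{zero}
\text{for a second eigenfunction $u$ of $B$, the function $b_u$ vanishes somewhere, but not identically.}
\end{equation}

For $f\in L^{p'}(B)$, let $\mathcal{G}f\in W^{1,p}_0(B)$ be the solution of $-\Delta_pw=f$. The map $\mathcal{G}$ is odd, continuous and injective. The next fact is the basis of the inverse power method, see for example \cite{BEM}.

\begin{lm}\label{lm:inverse}
Let $\varphi\in W^{1,p}_0(B)\setminus\{0\}$, $c>0$ and $w=\mathcal{G}(c\,|\varphi|^{p-2}\varphi)$. Then $\mathcal{R}(w)\le\mathcal{R}(\varphi)$. If equality holds, then $\varphi$ and $w$ are proportional, and they are eigenfunctions with eigenvalue $\mathcal{R}(\varphi)$.
\end{lm}
\begin{proof}
We may suppose $\|\varphi\|_{L^p}=1$. By testing the equation with $w$ and with $\varphi$, we get
\[
\|\nabla w\|_{L^p}^p\le c\,\|w\|_{L^p}\qquad\text{and}\qquad c\le\|\nabla w\|_{L^p}^{p-1}\,\|\nabla\varphi\|_{L^p}.
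\]
The product of these inequalities is the claim. Equality in the first one forces $w$ to be a positive multiple of $\varphi$.
\end{proof}

\section{Rippled discs}\label{sec:3}
In Sections \ref{sec:3}--\ref{sec:5} we have $N=2$. We use polar coordinates $(r,\theta)$ and set $d=1-r$. The radial and angular components of a vector $\xi$ are $\xi_r$ and $\xi_\tau$. Accordingly, $w_\tau=w_\theta/r$ for a function $w$. Given $k\in\mathbb{N}$, we also set
\[
s=k\log\frac1r\qquad\text{and}\qquad\kappa=\frac1{\sqrt{p-1}}.
\]

\begin{prop}\label{prop:discs}
Let $\eps_k>0$ with $k\,\eps_k\to0$. For $k$ large there are a function $g_k=1+\Gamma_k$ on $\overline B$ and a diffeomorphism $\Phi_k$ of $B$ onto a smooth convex open set $\Omega_k$, with these properties:
\begin{enumerate}
\item $\Gamma_k=\sum_{n\ne0}\Gamma_{k,n}(s)\,e^{ink\theta}$, and for $j=1,2$
\[
\sum_{n\ne0}|\Gamma_{k,n}(s)|\le C\,\eps_k\,e^{-\kappa s/2}=C\,\eps_k\,r^{\kappa k/2},\qquad|D^j\Gamma_k|\le C\,\eps_k\,k^j\,r^{\kappa k/2-j};
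\]
\item $\Gamma_k/\eps_k-e^{-\kappa s}\cos(k\theta)\to0$ uniformly;
\item $\Phi_k$ converges to the identity in $C^2(\overline B)$;
\item for $v\in W^{1,p}_0(\Omega_k)$ and $\varphi=v\circ\Phi_k$, with $J_k=g_k^{p/(p-2)}$ we have
\[
\int_{\Omega_k}|\nabla v|^p\,dx=\mathcal{D}_k(\varphi):=\int_B\big(\varphi_r^2+g_k^{-2}\varphi_\tau^2\big)^{\frac p2}dx,\qquad\int_{\Omega_k}|v|^p\,dx=\int_BJ_k\,|\varphi|^p\,dx.
\]
\end{enumerate}
\end{prop}
\begin{proof}
We drop the index $k$.

\smallskip\noindent{\it Step 1: the coefficient}. We look for a solution of
\begin{equation}\label{flat}
r\,\partial_r\big[(p-2)\,g+(p-1)\,r\,g_r\big]=(1/g)_{\theta\theta}
\end{equation}
of the form $g=1+\Gamma(s,y)$, with $y=k\theta$ and $\Gamma=\sum_{n\neq0}\Gamma_n(s)e^{iny}$. Set $\mathcal{N}(\Gamma)=\Gamma^2/(1+\Gamma)$. The zero mode of \eqref{flat} is trivially satisfied, and the others read
\[
L_n\Gamma_n:=-(p-1)\,\Gamma_n''+\frac{p-2}{k}\,\Gamma_n'+n^2\,\Gamma_n=n^2\,\mathcal{N}(\Gamma)_n,\qquad s>0.
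\]
We work in the Banach algebra of real functions with continuous Fourier coefficients and finite norm
\[
\|\Gamma\|=\sum_{n\in\mathbb{Z}}2^{|n|}\sup_{s\ge0}e^{\kappa s/2}\,|\Gamma_n(s)|.
\]
For $k$ large and $n\ne0$ we have $L_ne^{-\kappa s/2}\ge(n^2/2)\,e^{-\kappa s/2}$. Let $\mathcal{S}\Xi$ be the function with zero mean in $y$ whose $n-$th coefficient is the bounded solution of $L_nv=n^2\,\Xi_n$, $v(0)=0$. The maximum principle gives $\|\mathcal{S}\Xi\|\le2\,\|\Xi\|$.

Let $\kappa_k$ be the positive root of $(p-1)\kappa_k^2+(p-2)\kappa_k/k=1$, so that $\kappa_k\to\kappa$. For $k$ large, the map
\[
\Gamma\mapsto\eps\,e^{-\kappa_ks}\cos y+\mathcal{S}\mathcal{N}(\Gamma)
\]
is a contraction of the ball $\{\|\Gamma\|\le3\eps\}$. Its fixed point solves \eqref{flat} and satisfies $\|\Gamma-\eps e^{-\kappa_ks}\cos y\|\le C\eps^2$. The weight $2^{|n|}$ controls the derivatives in $y$, and the equations for $\Gamma_n$ then control those in $s$. Hence all derivatives of $\Gamma(s,y)$ up to order two are bounded by $C\eps e^{-\kappa s/2}$. This proves (1) and (2). Moreover, $\Gamma$ is smooth up to $s=0$ by elliptic regularity.

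\smallskip\noindent{\it Step 2: the map}. We identify $\mathbb{R}^2$ with $\mathbb{C}$ and set
\[
h=g^{\frac1{p-2}},\qquad\vartheta=\theta+\frac1{p-2}\int_0^r(1/g)_\theta\,\frac{d\rho}{\rho},\qquad\Phi(re^{i\theta})=\int_0^rh\,e^{i\vartheta}\,d\rho.
\]
By the definition of $\vartheta$ and \eqref{flat}, we have
\[
\vartheta_r=-\frac{h_\theta}{r\,h^{p-1}},\qquad\vartheta_\theta=g+\frac{p-1}{p-2}\,r\,g_r=\frac{(r\,h^{p-1})_r}{h}.
\]
These two relations say that $\partial_\theta(h\,e^{i\vartheta})=\partial_r(i\,r\,h^{p-1}e^{i\vartheta})$. Therefore
\begin{equation}\label{DPhi}
\Phi_r=h\,e^{i\vartheta},\qquad\Phi_\tau=i\,h^{p-1}e^{i\vartheta}.
\end{equation}
By (1), both $h-1$ and $\vartheta-\theta$ are $O(\eps r^{\kappa k/2})$, and their gradients are $O(\eps k\,r^{\kappa k/2-1})$. Since $k\eps\to0$, we get (3). Thus $\Phi$ is a diffeomorphism and $\Phi(\partial B)$ is a smooth curve with curvature close to $1$. In particular, $\Omega=\Phi(B)$ is convex.

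Finally, by \eqref{DPhi} the Jacobian of $\Phi$ is $h^p=J$, and $|\nabla v|^2\circ\Phi=h^{-2}(\varphi_r^2+g^{-2}\varphi_\tau^2)$. This gives (4).
\end{proof}

\begin{coro}\label{coro:first}
We have $\lambda_1(\Omega_k)\le\lambda_1(B)$. Moreover, $\lambda_2(\Omega_k)\to\lambda_2(B)$.
\end{coro}
\begin{proof}
The first eigenfunction $u_1$ of $B$ is radial, so $\mathcal{D}_k(u_1)=\int_B|\nabla u_1|^p$. On each circle $g_k$ has mean $1$, so $J_k$ has mean at least $1$ by Jensen's inequality. This proves the first claim. The second one follows from (F1), since $g_k\to1$ uniformly.
\end{proof}

\section{Estimates near the boundary}\label{sec:4}
For $x\in\partial B$ and $\varrho>0$ we set
\[
D_\varrho(x)=B\cap B_\varrho(x),\qquad I(x,\varrho)=\{y\in\partial B\,:\,|y-x|\le\varrho/4\}.
\]
\begin{defi}
For $K>0$, we denote by $\mathcal{F}_K$ the class of all $f\in C^{1,\gamma}(\overline B)$ such that
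\[
\sup_{D_\varrho(x)}\big(|f|+\varrho\,|\nabla f|\big)+\varrho^{1+\gamma}\,[\nabla f]_{C^{0,\gamma}(D_\varrho(x))}\le K\varrho^{p-1},\qquad\text{for}\ x\in\partial B,\ 0<\varrho\le2.
\]
\end{defi}
By (F2), the set $\mathcal{G}(\mathcal{F}_K)$ is bounded in $C^{1,\gamma}(\overline B)$. Since $pp'>3$, by \eqref{alpha} we can fix $\beta$ and $\sigma$, depending only on $p$, such that
\begin{equation}\label{esponenti}
\beta<p',\qquad0<\sigma\le\gamma,\qquad2+\sigma<p\,\alpha,\qquad3+\sigma<p\,\beta.
\end{equation}
For $w\in\mathcal{G}(\mathcal{F}_K)$, we introduce
\[
M(x,\varrho)=\sup_{D_\varrho(x)}|\nabla w|+\varrho^\beta,\qquad E(x,\varrho)=\frac{M(x,\varrho)^p}{\varrho^{2+\sigma}}.
\]
The rescaled function $W(z)=w(x+\varrho z)/(\varrho\,M(x,\varrho))$ satisfies $|\nabla W|\le1$ on its domain in $B_1$. There it solves $-\Delta_pW=\widetilde f$, with
\begin{equation}\label{riscalata}
\|\widetilde f\|_{C^{1,\gamma}}\le K\,\varrho^{\,p-\beta(p-1)}.
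\end{equation}
The last exponent is positive. The next lemma is proved by comparison with $p-$harmonic functions through compactness, a device used in \cite{ATU} for bounded right-hand sides.

\begin{lm}\label{lm:step}
There is $c_0=c_0(p,K)\in(0,1/2)$ with the following property. Let $w\in\mathcal{G}(\mathcal{F}_K)$, $x\in\partial B$ and $\varrho\le c_0$. Then $I(x,\varrho)$ is covered by at most $1/c_0$ arcs $I(y_j,\varrho_j)$, with
\[
c_0\,\varrho\le\varrho_j\le\varrho/2\qquad\text{and}\qquad D_{\varrho_j}(y_j)\subseteq D_\varrho(x).
\]
These arcs are divided into {\rm regular} and {\rm singular} ones, in such a way that:
\begin{itemize}
\item for each regular arc, $|\nabla w|\ge c_0\,M(x,\varrho)$ on $D_{\varrho_j}(y_j)$;
\item the sum of $E(y_j,\varrho_j)$ over the singular arcs is at most $E(x,\varrho)/2$.
\end{itemize}
\end{lm}
\begin{proof}
Suppose that the claim fails for $c_0=1/n$ and some $w_n,x_n,\varrho_n$, for every large $n$. We rotate so that $x_n$ is a fixed point. By \eqref{riscalata} and (F2), a subsequence of the rescaled functions $W_n$ converges in $C^1$, up to the boundary, to a $p-$harmonic function $W$ on a half-disc of radius $3/4$. This function vanishes on the diameter, so its odd extension is $p-$harmonic in $B_{3/4}$.

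The rescaled arcs $I(x_n,\varrho_n)$ converge to a segment $\Sigma$ of half-length $1/4$. Let $z\in\Sigma$ and $0<t\le1/4$, and let $y_n\in\partial B$ be points whose rescalings converge to $z$. Then
\begin{equation}\label{figli}
\limsup_{n\to\infty}\frac{E(y_n,t\,\varrho_n)}{E(x_n,\varrho_n)}\le t^{-2-\sigma}\,\Big(\sup_{B_t(z)}|\nabla W|+t^\beta\Big)^p.
\end{equation}

If $W\equiv0$, we cover $\Sigma$ by at most $C/t$ open intervals of half-length $t/8$, centered on $\Sigma$. We declare all the corresponding arcs singular. The right-hand sides of \eqref{figli} add up to at most $C\,t^{p\beta-3-\sigma}$, which is less than $1/2$ for $t$ small.

If $W\not\equiv0$, by (F5) it has finitely many critical points on $\Sigma$. We center a singular arc at each of them. The right-hand sides of \eqref{figli} add up to at most $C\,(t^\alpha+t^\beta)^p\,t^{-2-\sigma}$, again less than $1/2$ for $t$ small. The points of $\Sigma$ at distance at least $t/8$ from these centers form a compact set on which $\nabla W\ne0$. We cover it by finitely many intervals of half-length $t'/8$, with $t'$ so small that $|\nabla W|$ is bounded from below on the concentric discs of radius $t'$. These give the regular arcs.

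In both cases the claim holds for $n$ large, which is a contradiction.
\end{proof}

\begin{prop}\label{prop:reg}
Let $w\in\mathcal{G}(\mathcal{F}_K)$ and $T=|\nabla w|^{p-2}\,w_\tau^2$. There is $C=C(p,K)$ such that, for $0<r<1$ and $h>0$,
\begin{gather}
T(r,\theta)\le C\,d^2\,\big(d+|b_w(\theta)|\big)^\sigma,\qquad|w|^{p-1}\,|w_\tau|\le C\,d^p,\label{puntuale}\\
\int_0^{2\pi}\big|T(r,\theta+h)-2\,T(r,\theta)+T(r,\theta-h)\big|\,d\theta\le C\,(d+h)^{3+\sigma}.\label{besov}
\end{gather}
\end{prop}
\begin{proof}
We set $\ell=d$ for \eqref{puntuale} and $\ell=d+h$ for \eqref{besov}. Since $\nabla w$ is bounded, we may suppose $8\ell\le c_0$.

\smallskip\noindent{\it Step 1: a covering}. We cover $\partial B$ by finitely many arcs with $\varrho=c_0$, which we declare singular. We apply Lemma \ref{lm:step} repeatedly, to each singular arc with $c_0\varrho\ge8\ell$. The sum of $E$ over the singular arcs is at least halved at each generation. Each subdivision produces at most $1/c_0$ regular arcs, whose $E$ is at most $c_0^{-2-\sigma}$ times the one of the parent.

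We end up with a finite covering of $\partial B$ by arcs $I_j=I(y_j,\varrho_j)$ with $\varrho_j\ge8\ell$. Writing $M_j=M(y_j,\varrho_j)$, we have
\begin{equation}\label{somma}
\sum_j\frac{M_j^p}{\varrho_j^{2+\sigma}}\le C.
\end{equation}
Each arc is either \emph{small}, that is $\varrho_j\le8\ell/c_0$, or regular. In the second case, $c_0M_j\le|\nabla w|\le M_j$ on $D_{\varrho_j}(y_j)$. If $e^{i\theta}\in I_j$, all the points involved in the estimates lie in $D_{\varrho_j/2}(y_j)$.

On a regular arc, \eqref{riscalata} and (F2) bound the rescaled function in $C^{3,\gamma}$. Since $w_\tau$ vanishes on $\partial B$, the rescaled quotient $w_\tau/d$ is bounded in $C^{1,\gamma}$. Thus on $D_{\varrho_j/2}(y_j)$
\begin{equation}\label{schauder}
|w_\tau|\le C\,\frac{M_j\,d}{\varrho_j},\qquad\big[\partial_\theta(T/d^2)\big]_{C^{0,\gamma}}\le C\,\frac{M_j^p}{\varrho_j^{3+\gamma}}.
\end{equation}

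\smallskip\noindent{\it Step 2: proof of \eqref{puntuale}}. Let $e^{i\theta}\in I_j$. We have $|w|\le M_jd$, and $M_j^p\le C\varrho_j^{2+\sigma}$ by \eqref{somma}. If $I_j$ is small, then $M_j^p\le C\,d^{2+\sigma}$ and both estimates follow. If $I_j$ is regular, then by \eqref{schauder}
\[
\frac{T}{d^2}\le C\,\frac{M_j^p}{\varrho_j^2}\le C\,M_j^{\frac{p\sigma}{2+\sigma}}\le C\,|b_w(\theta)|^\sigma,\qquad|w|^{p-1}|w_\tau|\le C\,d^p\,\frac{M_j^p}{\varrho_j}\le C\,d^p.
\]
Here we used that $p>2+\sigma$ and $M_j\le|b_w(\theta)|/c_0\le C$.

\smallskip\noindent{\it Step 3: proof of \eqref{besov}}. A small arc contributes at most $C\ell M_j^p$ to the integral. By \eqref{schauder}, a regular arc contributes at most $C\,\ell^{3+\gamma}M_j^p/\varrho_j^{2+\gamma}$. Both quantities are bounded by $C\,\ell^{3+\sigma}M_j^p/\varrho_j^{2+\sigma}$, and we conclude by \eqref{somma}.
\end{proof}

\section{Proof of the Main Theorem: the plane}\label{sec:5}
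We apply Proposition \ref{prop:discs} with
\[
\eps_k=k^{-1-\sigma/2},\qquad\text{and we set}\qquad\eta_k=\eps_k^2\,k^{-3}.
\]
The functional dual to $\mathcal{D}_k$ is
\[
\mathcal{D}_k^*(\z)=\int_B\big(\z_r^2+g_k^2\,\z_\tau^2\big)^{\frac{p'}2}dx.
\]
The next result is the core of the proof. It says that the ripples lower the dual energy when the normal derivative is not constant.

\begin{prop}\label{prop:flux}
Let $f_k\in\mathcal{F}_K$, for $k$ in an infinite set of integers. Suppose that $w_k=\mathcal{G}f_k$ converges to $w$ in $C^1(\overline B)$, and that $b=b_w$ vanishes somewhere, but not identically. Then
\begin{equation}\label{massa}
\int_B(J_k-1)\,|w_k|^p\,dx=o(\eta_k).
\end{equation}
Moreover, there are $c>0$ and vector fields $\z_k\in L^{p'}(B;\mathbb{R}^2)$ such that, for $k$ large,
\[
-\operatorname{div}\z_k=f_k\qquad\text{and}\qquad\mathcal{D}_k^*(\z_k)\le\int_B|\nabla w_k|^p\,dx-c\,\eta_k.
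\]
\end{prop}
\begin{proof}
We set $T_k=|\nabla w_k|^{p-2}(w_k)_\tau^2$. We will use that $d\le s/k$ and $dx=k^{-1}r^2\,ds\,d\theta$.

\smallskip\noindent{\it Step 1: terms linear in $\Gamma_k$}. With $h=\pi/(|n|k)$, the second difference in \eqref{besov} multiplies the Fourier coefficient of order $nk$ by $-4$. Hence, for $n\neq0$,
\[
\Big|\int_0^{2\pi}T_k\,e^{ink\theta}d\theta\Big|\le C\,\Big(d+\frac1k\Big)^{3+\sigma},\qquad\Big|\int_0^{2\pi}|w_k|^p\,e^{ink\theta}d\theta\Big|\le C\,\frac{d^p}{k}.
\]
The second bound follows from an integration by parts and \eqref{puntuale}. By Proposition \ref{prop:discs} (1) and $\sigma\le p-2$, we get
\begin{equation}\label{lineari}
\Big|\int_B\Gamma_k\,T_k\,dx\Big|+\Big|\int_B\Gamma_k\,|w_k|^p\,dx\Big|\le C\,\eps_k\,\big(k^{-4-\sigma}+k^{-p-2}\big)=o(\eta_k).
\end{equation}
We also have
\[
J_k-1=\frac p{p-2}\,\Gamma_k+O(\Gamma_k^2),\qquad\int_B\Gamma_k^2\,|w_k|^p\,dx\le C\,\eps_k^2\,k^{-p-1}=o(\eta_k),
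\]
because $p>2$. This proves \eqref{massa}.

\smallskip\noindent{\it Step 2: the quadratic term}. Near each compact subset of $\{b\ne0\}\subseteq\partial B$, the functions $w_k$ are bounded in $C^{3,\gamma}$ by (F2). Thus $b$ is $C^2$ on $\{b\neq0\}$. Moreover, locally uniformly for $s\ge0$ and $\theta\in\{b\ne0\}$, we have
\begin{equation}\label{limiti}
(w_k)_r\to-b(\theta),\qquad k\,(w_k)_\tau\to s\,b'(\theta).
\end{equation}
We define $q=|b|^{p-2}\,(b')^2$ on $\{b\ne0\}$ and $q=0$ elsewhere. By \eqref{limiti} and \eqref{puntuale}, we have $k^2T_k\to s^2q(\theta)$ for every $(s,\theta)$, and $k^2T_k\le Cs^2$. In particular, $q$ is bounded. The assumption on $b$ gives $\int q\,d\theta>0$.

By Proposition \ref{prop:discs}, dominated convergence and the Riemann--Lebesgue Lemma, we obtain
\begin{equation}\label{quadratico}
\frac1{\eta_k}\int_B\Gamma_k^2\,T_k\,dx\to\frac12\int_0^{2\pi}q\,d\theta\int_0^\infty s^2e^{-2\kappa s}\,ds.
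\end{equation}

\smallskip\noindent{\it Step 3: a corrector}. We take $\chi\in C^1_0(\{b\ne0\})$ with $0\le\chi\le1$, and $\Psi\in C^1([0,\infty))$ with bounded support. Both will be chosen in Step 4. We set
\[
\psi_k=\frac{\eps_k}{k^2}\,\chi\,|b|^{p-2}\,b'\,\Psi(s)\cos(k\theta),\qquad\zeta_k=\big((\zeta_k)_r,(\zeta_k)_\tau\big)=\big((\psi_k)_\tau,-(\psi_k)_r\big),
\]
and
\[
\z_k^0=|\nabla w_k|^{p-2}\,\nabla w_k,\qquad\z_k=\z_k^0+\zeta_k.
\]
The field $\zeta_k$ is divergence free. Thus $-\operatorname{div}\z_k=f_k$ and $\int_B\langle\nabla w_k,\zeta_k\rangle\,dx=0$. The support of $\zeta_k$ has area $O(1/k)$, and on it $|\z_k^0|$ is bounded from below. Uniformly on this support, we have
\begin{equation}\label{sviluppi}
\begin{gathered}
\zeta_k=\frac{\eps_k}{k}\,\Big[\chi\,|b|^{p-2}\,b'\,\big(-\Psi\sin(k\theta),\Psi'\cos(k\theta)\big)+o(1)\Big],\\
(\z_k^0)_r=-|b|^{p-2}\,b+o(1),\qquad(\z_k^0)_\tau=\frac1k\,\big[s\,|b|^{p-2}\,b'+o(1)\big].
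\end{gathered}
\end{equation}

Let $Q(\xi)=|\xi|^{p'-2}\,\xi_\tau^2$, with $Q(0)=0$, so that $Q(\z_k^0)=T_k$. The function $t\mapsto t^{p'/2}$ is concave, and $|\z_k^0|^{p'-2}\z_k^0=\nabla w_k$. Hence
\[
\begin{split}
\mathcal{D}_k^*(\z_k)-\int_B|\nabla w_k|^p\,dx&\le\int_B\Big[|\z_k^0+\zeta_k|^{p'}-|\z_k^0|^{p'}-p'\,|\z_k^0|^{p'-2}\langle\z_k^0,\zeta_k\rangle\Big]dx\\
&\quad+\frac{p'}2\int_B(2\,\Gamma_k+\Gamma_k^2)\,\big(Q(\z_k)-Q(\z_k^0)\big)\,dx+\frac{p'}2\int_B(2\,\Gamma_k+\Gamma_k^2)\,T_k\,dx.
\end{split}
\]
We use Taylor's formula, \eqref{sviluppi} and $p'-1=\kappa^2$. On the support of $\zeta_k$, the first integrand equals
\[
\frac{p'}2\,|b|^{2-p}\,\big(\kappa^2(\zeta_k)_r^2+(\zeta_k)_\tau^2\big)+o\Big(\frac{\eps_k^2}{k^2}\Big),
\]
while
\[
Q(\z_k)-Q(\z_k^0)=2\,|b|^{2-p}\,(\z_k^0)_\tau\,(\zeta_k)_\tau+o\Big(\frac{\eps_k}{k^2}\Big).
\]
The third integral is handled by \eqref{lineari} and \eqref{quadratico}. By using Proposition \ref{prop:discs} (2) and averaging $\cos^2(k\theta)$ and $\sin^2(k\theta)$, we arrive at
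\begin{multline}\label{cella}
\limsup_{k\to\infty}\frac1{\eta_k}\Big(\mathcal{D}_k^*(\z_k)-\int_B|\nabla w_k|^p\,dx\Big)\\
\le\frac{p'}4\int_0^{2\pi}q\int_0^\infty\Big[\chi^2\big(\kappa^2\Psi^2+(\Psi')^2\big)+4\,\chi\,s\,e^{-\kappa s}\,\Psi'+s^2e^{-2\kappa s}\Big]ds\,d\theta.
\end{multline}

\smallskip\noindent{\it Step 4: the sign}. Let
\[
\Psi_0(t)=\tfrac12\,(1+t-t^2)\,e^{-t},\qquad\text{so that}\qquad\Psi_0'(t)=\tfrac12\,(t^2-3t)\,e^{-t}.
\]
From $\int_0^\infty t^ne^{-2t}dt=n!/2^{n+1}$ we get
\[
\int_0^\infty\big(\Psi_0^2+(\Psi_0')^2\big)\,dt=\frac38,\qquad4\int_0^\infty t\,e^{-t}\,\Psi_0'\,dt=-\frac34,\qquad\int_0^\infty t^2e^{-2t}\,dt=\frac14.
\]
Hence, for $\chi=1$ and $\Psi(s)=\kappa^{-2}\Psi_0(\kappa s)$, the inner integral in \eqref{cella} equals $-1/(8\kappa^3)$. We take for $\Psi$ a truncation of this profile, close to it in $W^{1,2}(0,\infty)$. We take $\chi$ close in $L^1$ to the characteristic function of $\{b\ne0\}$. Since $q$ is bounded and $\int q\,d\theta>0$, the right-hand side of \eqref{cella} is then negative.
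\end{proof}

\begin{proof}[Proof of the Main Theorem, part (1)]
By Corollary \ref{coro:first}, it is enough to prove that $\Lambda_k:=\lambda_2(\Omega_k)>\lambda_2(B)$ for $k$ large. We suppose on the contrary that $\Lambda_k\le\lambda_2(B)$ along a subsequence.

\smallskip\noindent{\it Step 1: an odd loop}. Let $v_k$ be a second eigenfunction of $\Omega_k$ with unit $L^p$ norm, and let $\phi_k=v_k\circ\Phi_k$. By (F2) and Proposition \ref{prop:discs} (3), these functions are bounded in $C^{1,\gamma}(\overline B)$. Since $\Lambda_k\to\lambda_2(B)$, a subsequence converges in $C^1(\overline B)$ to a second eigenfunction $u$ of $B$. For $\omega\in\mathbb{R}/2\pi\mathbb{Z}$ we set
\[
\varphi_{k,\omega}=\cos\omega\;\phi_k^+-\sin\omega\;\phi_k^-,\qquad f_{k,\omega}=\Lambda_k\,J_k\,|\varphi_{k,\omega}|^{p-2}\,\varphi_{k,\omega}.
\]
By testing the equation for $v_k$ with $v_k^\pm$, we get
\begin{equation}\label{nehari}
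\mathcal{D}_k(\varphi_{k,\omega})=\Lambda_k\int_BJ_k\,|\varphi_{k,\omega}|^p\,dx=\int_Bf_{k,\omega}\,\varphi_{k,\omega}\,dx.
\end{equation}

We claim that all the $f_{k,\omega}$ belong to the same class $\mathcal{F}_K$. They are bounded linear combinations of $J_k\,(\phi_k^\pm)^{p-1}$. We have $|\phi_k|\le Cd$ and $\gamma\le p-2$, so $(\phi_k^\pm)^{p-1}$ satisfies the required bounds. Moreover, $|\nabla J_k|+d\,|D^2J_k|\le C$ by Proposition \ref{prop:discs} (1). Thus $(\phi_k^\pm)^{p-1}\,\nabla J_k$ has Lipschitz constant at most $C\varrho^{p-2}$ on $D_\varrho(x)$. The claim follows from the product rule.

The loop $\omega\mapsto\mathcal{G}f_{k,\omega}$ is continuous, odd and does not meet $0$. By (F1) there is an angle $\omega_k$ such that, writing $\varphi_k=\varphi_{k,\omega_k}$, $f_k=f_{k,\omega_k}$ and $w_k=\mathcal{G}f_k$, we have
\begin{equation}\label{sopra}
\mathcal{R}(w_k)\ge\lambda_2(B)\ge\Lambda_k.
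\end{equation}

\smallskip\noindent{\it Step 2: the limit}. Up to a subsequence, $\varphi_k$ converges uniformly to $\varphi=\cos\omega\;u^+-\sin\omega\;u^-$, for some $\omega$. Since $u$ changes sign, $\varphi\ne0$ and $\mathcal{R}(\varphi)=\lambda_2(B)$. Moreover, $w_k$ converges in $C^1(\overline B)$ to $w=\mathcal{G}(\lambda_2(B)\,|\varphi|^{p-2}\varphi)$, and $\mathcal{R}(w)\ge\lambda_2(B)$ by \eqref{sopra}. By Lemma \ref{lm:inverse}, $w$ is a second eigenfunction of $B$. In view of \eqref{zero}, Proposition \ref{prop:flux} applies.

\smallskip\noindent{\it Step 3: conclusion}. Let $A_k$ be the quantity in \eqref{nehari} for $\omega=\omega_k$, and let
\[
W_k=\int_B|\nabla w_k|^p\,dx=\int_Bf_k\,w_k\,dx.
\]
By H\"older's inequality, we have
\[
A_k=\int_B\langle\z_k,\nabla\varphi_k\rangle\,dx\le\mathcal{D}_k^*(\z_k)^{\frac1{p'}}\,A_k^{\frac1p},\qquad\text{whence}\qquad A_k\le W_k-c\,\eta_k.
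\]
On the other hand, H\"older's inequality with weight $J_k$, \eqref{sopra} and \eqref{massa} give
\[
W_k^p\le A_k^{p-1}\,\Lambda_k\int_BJ_k\,|w_k|^p\,dx\le(W_k-c\,\eta_k)^{p-1}\,\big(W_k+o(\eta_k)\big).
\]
Since $W_k$ has a positive limit, this is impossible for $k$ large.
\end{proof}

\section{Proof of the Main Theorem: higher dimensions}\label{sec:6}
In this section $N\ge3$ and $2<p<3$. We write $\lambda_i=\lambda_i(B)$ and denote by $u_1$ a positive first eigenfunction of $B$. We first find a potential which raises $\lambda_2$, in proportion, more than $\lambda_1$.

\begin{prop}\label{prop:potenziale}
There is a non-negative continuous function $V$, with compact support in $B$, such that for every second eigenfunction $u$ of $B$
\[
\frac{\int_BV\,|u|^p\,dx}{\lambda_2\int_B|u|^p\,dx}>\frac{\int_BV\,u_1^p\,dx}{\lambda_1\int_Bu_1^p\,dx}.
\]
\end{prop}
\begin{proof}
We normalize both $u$ and $u_1$ by requiring $\int_{\partial B}|b|^p=1$. By \eqref{rellich}, the two denominators are then equal. By (F2), the normalized second eigenfunctions are bounded in $C^{1,\gamma}(\overline B)$, so all constants below are independent of $u$.

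\smallskip\noindent{\it Step 1: two identities}. For $1/2\le r\le1$ we use the variable and the coefficients
\[
t=\int_r^1\rho^{-\frac{N-1}{p-1}}\,d\rho,\qquad a(t)=r^{\frac{N-p}{p-1}},\qquad\mu(t)=r^{(N-1)p'}.
\]
Let $S=\mathbb{S}^{N-1}$ and $|Du|^2=u_t^2+a^2\,|\nabla_Su|^2$. Then $dx=\mu\,dt\,dS$ and $|\nabla u|^p\,dx=|Du|^p\,dt\,dS$. We consider the continuous functions of $t$
\[
P=\int_S|Du|^p,\qquad Y=\int_S|Du|^{p-2}\,a^2\,|\nabla_Su|^2,\qquad U=\int_S|u|^p,\qquad F=\int_S|Du|^{p-2}\,u_t\,u,
\]
together with $Z(t)=\int_0^tY$.

We test the equation with $u$ times a function of $t$. We also apply (F3) with radial fields of compact support, which express stationarity under changes of the variable $t$. This gives
\[
F'=P-\lambda_2\,\mu\,U,\qquad\big((p-1)P-p\,Y+\lambda_2\,\mu\,U\big)'=-p\,\frac{a'}{a}\,Y+\lambda_2\,\mu'\,U.
\]
Since $P(0)=1$, $Y(0)=F(0)=0$ and $U\le Ct^p$, we deduce
\begin{equation}\label{PF}
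P=1+p'\,Y+O(Z+t^p),\qquad\frac Ft=1+p'\,\frac Zt+O(Z+t^p).
\end{equation}

\smallskip\noindent{\it Step 2: comparison on spheres}. From $(1-\xi)^{p'/2}\le1-p'\xi/2$ for $0\le\xi\le1$, we get
\[
\int_S\big||Du|^{p-2}u_t\big|^{p'}\le P-\frac{p'}2\,Y.
\]
Young's inequality and \eqref{PF} then yield
\begin{equation}\label{U2}
\frac U{t^p}\ge p\,\frac Ft-(p-1)\Big(P-\frac{p'}2\,Y\Big)\ge1+p\,\Big(p'\,\frac Zt-\frac{Z'}2\Big)-C\,(Z+t^p).
\end{equation}
The function $u_1$ is radial, and by its equation it is concave in $t$. Therefore
\begin{equation}\label{U1}
\int_Su_1^p\le t^p.
\end{equation}

\smallskip\noindent{\it Step 3: a lower bound for $Z$}. By \eqref{zero}, $b_u$ has a zero, while $|b_u|\ge\delta_0:=|S|^{-1/p}$ at some point. Moreover, $|u/t-b_u|+|u_t-b_u|\le Ct^\gamma$. Consider the function $\chi=(|u|/t-\delta_0/2)^+$ on $S$, for $t$ small. It vanishes on a spherical cap of fixed size and exceeds $\delta_0/4$ on another one. We also have $|Du|\ge\delta_0/4$ where $\chi>0$. By the Poincar\'e inequality on $S$, for $t$ small we get
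\begin{equation}\label{Z}
Y\ge c\,t^2\int_S|\nabla_S\chi|^2\ge c\,t^2,\qquad\text{and thus}\qquad Z\ge c\,t^3.
\end{equation}

\smallskip\noindent{\it Step 4: choice of $V$}. Let $V_0=\mu^{-1}\,t^{-p-3}$ for $\delta<t<t_0$ and $V_0=0$ elsewhere. By \eqref{U2}, \eqref{U1} and an integration by parts, we obtain
\[
\int_BV_0\,\big(|u|^p-u_1^p\big)\,dx\ge\int_\delta^{t_0}\Big[p\,\Big(p'-\frac32\Big)-C\,t\Big]\frac{Z}{t^4}\,dt-\frac p2\,\frac{Z(t_0)}{t_0^3}-C\int_0^{t_0}t^{p-3}\,dt.
\]
The last integral is finite because $p>2$, and $p'>3/2$ because $p<3$. We fix $t_0$ so small that \eqref{Z} holds and the bracket is bounded from below by a positive constant. The right-hand side is then at least $c\log(t_0/\delta)-C$, which exceeds $1$ for $\delta$ small. The eigenfunctions are uniformly bounded, so we may take for $V$ a continuous approximation of $V_0$ in $L^1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part (2)]
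We suppose that \eqref{PPW} holds for all sets of the kind described in the statement. Let $V$ be as in Proposition \ref{prop:potenziale}, let $\|u_1\|_{L^p}=1$ and set $a_1=\lambda_1^{-1}\int_BV\,u_1^p\,dx$.

For $\delta>0$, let $\Omega_\ell$ be the perforated balls given by Lemma \ref{lm:fori} for the potential $\delta V$. By part (1) of that lemma and \eqref{PPW}, we have
\[
\limsup_{\ell\to0}\lambda_2(\Omega_\ell)\le\lambda_2\,(1+\delta\,a_1).
\]
We normalize in $L^p$ the positive and negative parts of a second eigenfunction of $\Omega_\ell$, and let $\ell\to0$ along a subsequence. By part (2) of the lemma, we get $\phi_1,\phi_2\in W^{1,p}_0(B)$ with unit $L^p$ norm and $\phi_1\phi_2=0$, such that
\begin{equation}\label{coppia}
\int_B|\nabla\varphi|^p\,dx+\delta\int_BV\,|\varphi|^p\,dx\le\lambda_2\,(1+\delta\,a_1)\int_B|\varphi|^p\,dx
\end{equation}
holds for $\varphi=\phi_1$ and $\varphi=\phi_2$. It then holds for all their linear combinations.

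We apply (F1) to the image of the unit circle of this plane under $\varphi\mapsto\mathcal{G}(|\varphi|^{p-2}\varphi)$. We find a combination $\varphi_\delta$ with unit $L^p$ norm, such that $w_\delta=\mathcal{G}(|\varphi_\delta|^{p-2}\varphi_\delta)$ satisfies $\mathcal{R}(w_\delta)\ge\lambda_2$. By Lemma \ref{lm:inverse} and \eqref{coppia}, we get
\[
\lambda_2\le\mathcal{R}(w_\delta)\le\mathcal{R}(\varphi_\delta)\le\lambda_2\,(1+\delta\,a_1)\qquad\text{and}\qquad\int_BV\,|\varphi_\delta|^p\,dx\le\lambda_2\,a_1.
\]
Along a sequence $\delta\to0$, the functions $\varphi_\delta$ converge to some $\varphi$, weakly in $W^{1,p}_0(B)$ and strongly in $L^p(B)$. The functions $w_\delta$ converge strongly in $W^{1,p}_0(B)$ to $w=\mathcal{G}(|\varphi|^{p-2}\varphi)$. Thus $\mathcal{R}(\varphi)\le\lambda_2\le\mathcal{R}(w)$, and $\varphi$ is a second eigenfunction by Lemma \ref{lm:inverse}. It has unit norm and satisfies $\int_BV|\varphi|^p\,dx\le\lambda_2\,a_1$. This contradicts Proposition \ref{prop:potenziale}.
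\end{proof}

\appendix
\section{Small holes act as a potential}\label{sec:A}
The following result is classical, see \cite{CM} for $p=2$ and \cite{DMM} for the nonlinear theory. We give a short proof of the form used above.

\begin{lm}\label{lm:fori}
Let $1<p<N$ and let $V\ge0$ be continuous, with compact support in $B$. For $\ell>0$ small, there are sets $\Omega_\ell$, obtained by removing from $B$ finitely many disjoint closed balls contained in it, such that:
\begin{enumerate}
\item for every $\varphi\in C^1(\overline B)$ vanishing on $\partial B$ and with unit $L^p$ norm,
\[
\limsup_{\ell\to0}\lambda_1(\Omega_\ell)\le\int_B\big(|\nabla\varphi|^p+V\,|\varphi|^p\big)\,dx;
\]
\item if $v_\ell\in W^{1,p}_0(\Omega_\ell)$ converges to $v$ weakly in $W^{1,p}_0(B)$, then
\[
\liminf_{\ell\to0}\int_B|\nabla v_\ell|^p\,dx\ge\int_B\big(|\nabla v|^p+V\,|v|^p\big)\,dx.
\]
\end{enumerate}
\end{lm}
\begin{proof}
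Let $\mathfrak{c}$ be the $p-$capacity of the unit ball. For each $z\in\ell\,\mathbb{Z}^N$ with $V(z)>0$, we remove the closed ball with center $z$ and radius $\rho_z$, where $\mathfrak{c}\,\rho_z^{N-p}=V(z)\,\ell^N$. We fix $1<\nu<N/(N-p)$ and set $R=\ell^\nu$, so that $\rho_z\ll R\ll\ell$. The capacity of the hole relative to $B_R(z)$ is $V(z)\,\ell^N(1+o(1))$, uniformly in $z$. The union $A_\ell$ of the balls $B_R(z)$ has infinitesimal measure.

To prove (1), we multiply $\varphi$ by the radial capacitary potentials which vanish on the holes and equal $1$ outside $A_\ell$. The energy in $A_\ell$ is $\sum_zV(z)\,|\varphi(z)|^p\,\ell^N+o(1)$, and this is a Riemann sum.

To prove (2), we observe that $\nabla v_\ell\,1_{B\setminus A_\ell}$ converges weakly to $\nabla v$. This accounts for the gradient term. Let $m_z$ be the mean of $v_\ell$ on $\partial B_R(z)$. By taking spherical means, we get
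\[
\int_{A_\ell}|\nabla v_\ell|^p\,dx\ge(1+o(1))\sum_zV(z)\,|m_z|^p\,\ell^N.
\]
Let $\overline m_z$ be the mean of $v_\ell$ on the cube $Q_z$ with center $z$ and side $\ell$. We compare spherical means between the radii $R$ and $\ell/2$, and then use the Poincar\'e and trace inequalities. This gives
\[
|m_z-\overline m_z|^p\le C\,R^{p-N}\int_{Q_z}|\nabla v_\ell|^p\,dx.
\]
Since $\ell^NR^{p-N}\to0$, we may replace $m_z$ by $\overline m_z$ in the sum above. The sum then converges to $\int_BV|v|^p\,dx$, because $v_\ell\to v$ in $L^p(B)$.
\end{proof}

\end{document}
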